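# Nonlocal symmetries of ODEs: the reconstruction problem and a sharp bound on the dimension of the covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix an ODE system of order $n$ and a field of functions containing its coefficients. We determine which solutions of the linearized equation are shadows of nonlocal symmetries in finite-dimensional coverings. They are exactly those tangent to one canonical involutive distribution. If a nontrivial nonlocal symmetry exists in some finite-dimensional covering, then one exists in a covering of dimension at most $n+1$, and this is sharp for every $n$. A $\lambda$-symmetry $X$ comes from such a symmetry if and only if $Dq+2\lambda q=X^2\lambda$ is solvable in the given field. In that case two quadratures suffice.

## 1. Introduction

### 1.1 Known results

Let $D$ be the total derivative of an ODE with independent variable $t$. After subtracting a multiple of $D$, a $\lambda$-symmetry of Muriel and Romero [MR1] is a vector field $X$ with $X(t)=0$ and $[X,D]=\lambda X$.

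Catalano Ferraioli [CF, Proposition 1] proved that $\lambda$-symmetries correspond to the symmetries $e^w(X+\chi\partial_w)$ of the covering $w'=\lambda$. The function $\chi$ must solve
$$D\chi+\lambda\chi=X\lambda, \tag{E1}$$
and he obtains it from the local existence theorem for first-order PDEs. He calls solving (E1) the *reconstruction problem*. In his Example 3,
$$v''=\frac{v'^2}{v}+\Big(v+\frac tv\Big)v'-1,\qquad X=v\partial_v+(v'+v^2+t)\partial_{v'},\qquad \lambda=v+\frac tv, \tag{1}$$
the nonlocal symmetry is left undetermined.

The strongest related results I know are the following.

* Catalano Ferraioli and Gaeta [CG] extend the nonlocal interpretation to $\mu$-symmetries.
* Muriel and Romero [MR2] prove a converse for second-order equations and coverings $w'=H(t,v,v')$. They assume that the nonlocal symmetry has invariants $z(t,v)$ and $\zeta(t,v,v')$ that reduce the equation.
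* Every shadow can be reconstructed in some covering, which is in general infinite-dimensional (Khor'kova [Kh]; see also [KV]).
* For a single first-order equation, (E1) and equation (E2) below express the existence of transversely affine and projective structures. In that case Theorem 3 below is essentially a reformulation of results of Singer [Si] and Casale [Ca].

If arbitrary local functions are allowed as coefficients, the flow-box theorem gives $n$ independent symmetries without any covering. The substantial question is therefore which symmetries can be written with a prescribed class of functions and finitely many new variables. We answer it for all orders and all finite-dimensional coverings, with no ansatz on the symmetry.

### 1.2 Setting

Let $K_0\supset\mathbb C(t,x_1,\dots,x_n)$ be a field with commuting derivations $\partial_t,\partial_1,\dots,\partial_n$ extending the usual ones. Examples are the rational functions, a differential field of elementary functions, and the field of meromorphic germs at a point. Let $K$ be its algebraic closure. Consider the system
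$$x_i'=f_i\in K_0,\qquad D=\partial_t+\sum_i f_i\partial_i,\qquad T=\bigoplus_i K\partial_i .$$
This includes scalar equations of order $n$.

A **covering** is a differential field extension $(L,D)$ of $(K,D)$ of finite transcendence degree. That degree is its **dimension**.

A derivation $Y$ of a field $M\supset K$ is **admissible** if $Y|_K\in M\otimes_KT$. We call $Y|_K$ its shadow. A **symmetry** of a covering, also called a nonlocal symmetry of the equation, is an admissible derivation commuting with $D$. It is **nontrivial** if its shadow is nonzero. The normalization $Y(t)=0$ loses nothing, since one can subtract $Y(t)D$.

A covering in the usual sense, with variables $w_1,\dots,w_s$ and all coefficients algebraic over $K(w)$, has dimension $s$. If the covering or the symmetry also involves elementary or Liouvillian functions, we adjoin them, and the dimension remains finite.

An abstract **shadow** is a solution $\varphi=\sum\varphi_i\partial_i$ of $D\varphi_i=\sum_j(\partial_jf_i)\varphi_j$ in a differential extension of $K$. It is **reconstructible** if it is the shadow of a symmetry of some covering containing $K(\varphi)$.

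A **$\sigma$-symmetry** (compare [CGW]) is a $K$-subspace $F\subset T$ with $[F,F]\subset F$ and $[D,F]\subset F$. Those of rank one are the lines spanned by $\lambda$-symmetries, where we allow dependence on all the $x_i$.

Let $\mathcal D_F^j$ be the $K$-span of the products of at most $j$ elements of $F$, including the empty product. It is a finite-dimensional differential module under $Q\mapsto[D,Q]$, and it encodes the $j$-th variational equation along $F$. Put
$$d(F)=\sup_j\ \dim\operatorname{Gal}(\mathcal D_F^j),$$
where $\operatorname{Gal}$ is the Picard–Vessiot group over $(K,D)$.

Finally, let $\nu(F)$ be the least dimension of a covering $L$ having a nontrivial symmetry with shadow in $L\otimes F$. Set $\nu(F)=\infty$ if there is no such covering, and write $\nu=\nu(T)$.

### 1.3 New results

**Theorem 1 (reconstruction).** There is a $\sigma$-symmetry $S$, defined over $K_0$, with the following properties.

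(a) A shadow $\varphi$ is reconstructible if and only if $\varphi\in K(\varphi)\otimes S$.

(b) A $\sigma$-symmetry $F$ lies in $S$ if and only if $d(F)<\infty$. In that case $d(F)$ is the least dimension of a covering $L$ having symmetries whose shadows form a basis of $L\otimes F$.

**Theorem 2 (universal bound).** Let $F$ be a $\sigma$-symmetry of rank $r$. If $\nu(F)<\infty$, then $\nu(F)\le r+1$. In particular, the following are equivalent:

1. the equation has a nontrivial nonlocal symmetry in some covering;
2. it has a nonzero $\sigma$-symmetry $F$ with $d(F)<\infty$;
3. it has a nontrivial nonlocal symmetry in a covering of dimension at most $n+1$.

If $\nu(F)=r+1$, then $d(F)=r^2+r$. In a suitable covering of this dimension, the symmetries with shadows along $F$ then form the Lie algebra $\mathfrak{sl}_{r+1}$ over the constants of $K$.

**Theorem 3 ($\lambda$-symmetries).** Let $X\ne0$ be a $\lambda$-symmetry with coefficients in $K_0$. Then $d:=d(KX)=\nu(KX)$ belongs to $\{0,1,2,\infty\}$. Moreover:

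* $d=0$ if and only if $Du=\lambda u$ has a nonzero solution in $K$;
* $d\le1$ if and only if (E1) has a solution $\chi\in K_0$;
* $d<\infty$ if and only if there is $q\in K_0$ with
$$Dq+2\lambda q=X^2\lambda. \tag{E2}$$

Given such a $q$, the covering $Du=\lambda u,\ D\chi=X\lambda-\lambda\chi$ has the symmetry
$$Y=u\Big(X+\chi u\,\partial_u+\big(q-\tfrac12\chi^2\big)\partial_\chi\Big). \tag{2}$$

This covering consists of two quadratures: $u=\exp\int\lambda\,dt$ and $u\chi=\int u\,X\lambda\,dt$. The symmetries of [CF] are the case $d\le1$, with $u=e^w$.

**Theorem 4 (sharpness).** Let $K_0=\mathbb C(t,x)$.

(a) For every $n$ there is a scalar equation of order $n$ with $\nu=n+1$. For $n\ge2$ it has no $\lambda$-symmetry over $K$.

(b) For every $n$ there is a scalar equation of order $n$ that has the $\lambda$-symmetry $\partial_v$ with $\lambda=2v/t+3v^2/(t-1)$, but has no nontrivial symmetry in any covering.

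(c) The $\lambda$-symmetry (1) has $d=2$. It is reconstructed by (2) with $q=1/2$, and (E1) has no algebraic solution.

(d) For $n=2$, the number $d(T)$ takes every finite value.

To my knowledge these results are new, except for the first-order case credited above. They concern fields of functions, and I make no claim about global $C^\infty$ questions.

The use of Galois groups of higher variational equations follows [MRS, CW]. The conjugation argument in Section 4 is a formal version of the one in Sussmann's orbit theorem [Su].

## 2. Preliminaries

Let $C$ be the field of $D$-constants of $K$. It is algebraically closed. Tensor products are over $K$ unless indicated. Since $K$ is algebraically closed, the tensor product of two extension fields is a domain.

A differential module $N$ is *trivial over* a differential extension $M$ if $M\otimes N$ is spanned by horizontal vectors. We use the following standard facts [PS, Chapters 1–2].

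**(P1)** A finite-dimensional module $N$ has a Picard–Vessiot field $P$ with constants $C$, and $\operatorname{trdeg}(P/K)=\dim\operatorname{Gal}(N)$. The field $P$ embeds over $K$ into every algebraically closed differential field $M$ over which $N$ is trivial.

For the last assertion, let $R$ be the Picard–Vessiot ring. A quotient of $M\otimes R$ by a maximal differential ideal has the same constants as $M$, so it equals $M$. The resulting map $R\to M$ is injective because $R$ is differentially simple.

**(P2)** Submodules of $N$ correspond to Galois-stable subspaces of its solution space. Submodules and quotients of trivial modules are trivial. In a quotient of a trivial module, horizontal vectors lift to horizontal vectors.

**(P3)** Horizontal vectors that are linearly independent over the constants are linearly independent over the field. In a differential field, a differential subfield and the field of constants are linearly disjoint over their intersection.

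**(P4)** The $K$-derivations of $P$ commuting with $D$ form the Lie algebra of $\operatorname{Gal}(N)$, which acts faithfully on the solution space. By (P1) and (P3), a $C$-basis of this algebra is a $P$-basis of $\operatorname{Der}_KP$.

Write $\mathcal D=K[\partial_1,\dots,\partial_n]$ and $\mathcal D^j=\mathcal D^j_T$. An element of $M\otimes\mathcal D$ is determined by the map $K\to M$ it defines, as one sees by testing on monomials in $x$. If $M$ is a differential extension, the connection is $\nabla Q=D\circ Q-Q\circ D$. Shadows are the horizontal elements of $M\otimes T$.

If $Y$ is admissible with shadow $\sum m_iX_i$, where $m_i\in M$ and $X_i\in T$, then
$$Y\circ\sum_a l_aQ_a=\sum_aY(l_a)Q_a+\sum_{a,i}l_am_i\,X_iQ_a\qquad(l_a\in M,\ Q_a\in\mathcal D). \tag{3}$$
Hence, for a $\sigma$-symmetry $F$, the derivations with shadow in $M\otimes F$ are closed under brackets.

**Lemma 5.** Let $Y_1,\dots,Y_r$ be admissible derivations of $M$ whose shadows form a basis of $M\otimes F$. Then the operators $Y_1^{a_1}\cdots Y_r^{a_r}|_K$ with $\sum a_i\le j$ span $M\otimes\mathcal D_F^j$.

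*Proof.* By (3), a product of $j$ derivations with shadows in $M\otimes F$ restricts to an element of $M\otimes \mathcal D_F^j$. Modulo $M\otimes\mathcal D_F^{j-1}$, this element is $M$-multilinear in the shadows. It is symmetric in them because $[F,F]\subset F$. The claim follows by induction on $j$. ∎

## 3. The minimal covering of a σ-symmetry

Choose Picard–Vessiot fields $P_0(F)\subset P_1(F)\subset\cdots$ for the modules $\mathcal D_F^j$, and let $P(F)$ be their union. It has constants $C$ and transcendence degree $d(F)$ over $K$.

**Proposition 6.**

(i) If a covering $L$ has symmetries whose shadows form a basis of $L\otimes F$, then $d(F)\le\dim L$.

(ii) If $d(F)<\infty$, then every horizontal $y\in P(F)\otimes F$ is the shadow of a symmetry of $P(F)$. These $y$ span $P(F)\otimes F$.

*Proof.* (i) The operators in Lemma 5 are horizontal, so every $\mathcal D_F^j$ is trivial over $L$. Apply (P1) to $\overline L$.

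(ii) Write $P=P(F)$ and $d=d(F)$. The last assertion holds because $F$ is a submodule of $\mathcal D^1_F$.

Choose $j$ such that $P$ is algebraic over $P_j(F)$, and let $V$ be the solution space of $\mathcal D_F^j$. Derivations extend uniquely to algebraic extensions. So by (P4), $\operatorname{Der}_KP$ has a basis $\eta_1,\dots,\eta_d$ commuting with $D$, whose actions on $V$ are linearly independent over $C$.

Extend $y:K\to P$ to any derivation $\widetilde Y$ of $P$. Since $y$ is horizontal, $[D,\widetilde Y]$ vanishes on $K$. Thus
$$[D,\widetilde Y]=\sum_i b_i\eta_i,\qquad b_i\in P.$$

For $Q\in V$ we have $\widetilde Y\circ Q\in P\otimes\mathcal D_F^{j+1}$, and
$$\nabla(\widetilde Y\circ Q)=\sum_ib_i\,\eta_i\circ Q\in P\otimes\mathcal D_F^j .$$
So $\widetilde Y\circ Q$ is horizontal modulo $P\otimes\mathcal D_F^j$. The module $\mathcal D_F^{j+1}$ is trivial over $P$, so this class has a horizontal lift. Subtracting the lift gives $W\in P\otimes\mathcal D_F^j=P\otimes_CV$ with $\nabla W=\sum b_i\,\eta_i\circ Q$. Therefore
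$$\sum_ib_i\,\omega(\eta_i\circ Q)\in D(P)\qquad\text{for all }Q\in V,\ \omega\in V^*.$$

The vectors $(\omega(\eta_i\circ Q))_i$ span $C^d$, and $D(P)$ is a $C$-vector space. Hence $b_i=Dc_i$ for some $c_i\in P$. Then $\widetilde Y-\sum c_i\eta_i$ commutes with $D$ and has shadow $y$. ∎

## 4. Proof of Theorem 1

The main step is to pass from finitely many symmetries, living in different coverings, to the whole involutive distribution they generate.

Write $P_k=P_k(T)$. Let $B_k\subset\mathcal D$ be the sum of all finite-dimensional submodules that are trivial over $\overline{P_k}$. By (P1), if $\mathcal D^k$ is trivial over an algebraically closed differential field, then so is $B_k$.

**Lemma 7.** For every covering $M$ there is $k$ such that all horizontal elements of $M\otimes\mathcal D$ lie in $M\otimes B_k$.

*Proof.* Let $\Omega=\operatorname{Frac}(M\otimes P(T))$, and let $C'$ be its field of constants. Let $V_j\subset P_j\otimes\mathcal D^j$ be the solution space. The horizontal elements of $\Omega\otimes\mathcal D^j$ form the space $C'\otimes_CV_j$.

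The coefficients of all horizontal elements of $M\otimes\mathcal D$ generate a field of finite transcendence degree over $K$. They are therefore all algebraic over $P_kC'$, for a single $k$.

Let $Q\in M\otimes\mathcal D^j$ be horizontal, with $j\ge k$. Write $Q=\sum c_aQ_a$, where $Q_a\in V_j$ and the $c_a\in C'$ are linearly independent over $C$.

By (P3), any $P_k$-derivation $\theta$ of $P_j$ extends $C'$-linearly to $P_jC'$. It kills the coefficients of $Q$, because they are algebraic over $P_kC'$. By (P3) again, $\theta$ kills the coefficients of each $Q_a$. Since $\theta$ is arbitrary, each $Q_a$ lies in
$$V'=\{R\in V_j:\text{ the coefficients of }R\text{ are algebraic over }P_k\}.$$

The field $P_k$ is Galois-stable, and hence so is $V'$. By (P2), $V'$ is the solution space of a submodule $N\subset\mathcal D^j$. This submodule is trivial over $\overline{P_k}$, so $N\subset B_k$. Finally,
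$$Q\in(\Omega\otimes N)\cap(M\otimes\mathcal D)=M\otimes N.\qquad∎$$

**Lemma 8.** Let $Y$ be a symmetry of a covering $L$, and let $k\geq 0$. Then $Y$ extends to a symmetry of an algebraically closed covering $L'\supset L$ over which $\mathcal D^k$ is trivial.

*Proof.* The admissible derivations of $L$ form an $L$-space of dimension $n+\dim L$, stable under $\operatorname{ad}D$ and $\operatorname{ad}Y$. Let $\mathcal E$ be the $L$-span of products of at most $k$ of them. It is finite-dimensional and carries the commuting connections $\operatorname{ad}D$ and $\operatorname{ad}Y$.

In a basis, the equations for horizontal vectors read $DU=AU$ and $YU=BU$. Commutation of the connections says that
$$D(B)+BA=Y(A)+AB.$$
Adjoin a square matrix $U$ of indeterminates to $L$, and extend $D$ and $Y$ by $DU=AU$ and $YU=BU$. The extensions commute by the displayed identity. Let $L'=\overline{L(U)}$.

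The module $(\mathcal E,\operatorname{ad}D)$ is trivial over $L'$. Restriction to $K$ is a morphism of differential modules $\mathcal E\to L\otimes\mathcal D^k$. It is onto because each $\partial_i$ extends to $L$. So $\mathcal D^k$ is trivial over $L'$. ∎

**Lemma 9.** Let $Y$ be a symmetry of a covering $L$, extended in any way to a derivation of a field $\Omega\supset L$. For every $k$ there is $k'$ such that
$$Y^e\circ(\Omega\otimes B_k)\subset\Omega\otimes B_{k'}\qquad\text{for all }e\ge0 .$$

*Proof.* First work in the covering $L'$ of Lemma 8, and let $k'$ be given by Lemma 7 for $L'$.

Any $Q\in B_k$ can be written as $\sum l_aQ_a$ with $l_a\in L'$ and horizontal $Q_a\in L'\otimes\mathcal D$. All the operators $Y^i\circ Q_a$ are horizontal, so they lie in $L'\otimes B_{k'}$. By the Leibniz rule, so does $Y^e\circ Q$. This operator has coefficients in $L$, so $Y^e\circ Q\in L\otimes B_{k'}$.

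A second application of the Leibniz rule, now in $\Omega$, gives the claim. ∎

### Construction of $S$

For $\varphi\in M\otimes T$, define its *support* as the smallest $K$-subspace $N\subset T$ with $\varphi\in M\otimes N$. If $\varphi=\sum l_aR_a$ with the $l_a\in M$ linearly independent over $K$, then $N$ is spanned by the $R_a$. If $\varphi$ is horizontal, reducing $\nabla\varphi=0$ modulo $M\otimes N$ shows that $[D,R_a]\in N$.

Let $S$ be the sum of the supports of the shadows of all symmetries of all coverings. Then $[D,S]\subset S$. The automorphisms of $K/K_0$ commute with all the given derivations and permute the coverings. So they preserve $S$, and $S$ is defined over $K_0$.

Let $F$ be the smallest $K$-subspace of $T$ that contains $S$ and is closed under brackets. By the Jacobi identity, $F$ is a $\sigma$-symmetry. Let $r$ be its rank.

**Claim.** $d(F)<\infty$.

*Step 1.* There are a field $\Omega$ and derivations $Y_1,\dots,Y_p$ of $\Omega$ such that each $Y_i$ extends a symmetry of a covering contained in $\Omega$, and the shadows span $\Omega\otimes S$.

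Indeed, suppose that the shadows chosen so far span $W\subsetneq\Omega\otimes S$. Choose a symmetry of a covering $L$ whose shadow $\sum l_aR_a$ has support not contained in $W$. In $\operatorname{Frac}(\Omega\otimes L)$ the $l_a$ remain linearly independent over $\Omega$, so the new shadow is not in the span of $W$. This process stops after at most $n$ steps. Extend each chosen symmetry arbitrarily to the final field $\Omega$.

*Step 2.* Let $\mathcal W$ be the $\Omega$-span of the $Y_i$ and their iterated brackets. It is closed under brackets, and its shadows lie in $\Omega\otimes F$.

The elements of $T$ that are shadows of elements of $\mathcal W$ form a $K$-subspace containing $S$. This subspace is closed under brackets, because its elements map $K$ into $K$. So it contains $F$.

We can therefore choose brackets $Z_1,\dots,Z_r$ whose shadows form a basis of $\Omega\otimes F$, each of the form
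$$Z_l=\operatorname{ad}Y_{i_1}\cdots\operatorname{ad}Y_{i_s}(Y_{i_0}).$$
Here $s\ge0$ and the indices depend on $l$.

*Step 3.* Introduce separate formal variables $\varepsilon_{l1},\dots,\varepsilon_{ls}$ for each $l$. Let the $Y_i$ act coefficientwise on $\Omega[[\varepsilon]]$, and put
$$g_l=e^{\varepsilon_{l1}Y_{i_1}}\cdots e^{\varepsilon_{ls}Y_{i_s}},\qquad
\widehat Z_l=g_lY_{i_0}g_l^{-1}=e^{\varepsilon_{l1}\operatorname{ad}Y_{i_1}}\cdots e^{\varepsilon_{ls}\operatorname{ad}Y_{i_s}}(Y_{i_0}).$$
Each $\widehat Z_l$ is a derivation with shadow in $\Omega[[\varepsilon]]\otimes F$. Its coefficient of $\varepsilon_{l1}\cdots\varepsilon_{ls}$ is $Z_l$.

Consider the determinant of the shadows of the $\widehat Z_l$ in a basis of $F$. Its coefficient of the product of all the variables is the corresponding determinant for the $Z_l$, which is nonzero. By Lemma 5, the operators
$$\widehat Z_1^{a_1}\cdots\widehat Z_r^{a_r}\big|_K,\qquad \textstyle\sum a_l\le j, \tag{4}$$
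span $\operatorname{Frac}(\Omega[[\varepsilon]])\otimes\mathcal D_F^j$.

*Step 4.* We have $\widehat Z_l^{\,a}=g_lY_{i_0}^ag_l^{-1}$. Hence every $\varepsilon$-coefficient of (4) is a $\mathbb Q$-linear combination of operators
$$Y_{j_1}^{e_1}\cdots Y_{j_m}^{e_m}\big|_K,$$
where the sequence $(j_1,\dots,j_m)$ is *fixed* and only the exponents vary.

Apply Lemma 9 $m$ times, starting from $1\in B_0$. It shows that all these operators lie in $\Omega\otimes B_k$ for a single $k$. By Step 3, $\mathcal D_F^j\subset B_k$ for every $j$. So every $\mathcal D_F^j$ is trivial over $\overline{P_k}$, and $d(F)\le\operatorname{trdeg}(P_k/K)$. This proves the Claim.

### End of the proof

By the Claim and Proposition 6(ii), $F$ is spanned by shadows of symmetries. Hence $F=S$. So $S$ is a $\sigma$-symmetry and $d(S)<\infty$.

If $F'\subset S$ is a $\sigma$-symmetry, then $\mathcal D^j_{F'}\subset\mathcal D^j_S$, so $d(F')\le d(S)$. The remaining assertions of (b) follow from Proposition 6.

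In (a), necessity holds by the definition of $S$. Conversely, let $\varphi\in K(\varphi)\otimes S$ be a shadow. Put $P=P(S)$, and let $C'$ be the constants of $\operatorname{Frac}(K(\varphi)\otimes P)$. By Proposition 6(ii),
$$\varphi=\sum_a c_a\,Y_a|_K$$
with $c_a\in C'$ and symmetries $Y_a$ of $P$.

Each $Y_a$ preserves $C$. Extend $Y_a|_C$ to a derivation of $C'$. By (P3), the two derivations together define a derivation of $PC'=\operatorname{Frac}(P\otimes_CC')$, and it commutes with $D$. Then $\sum c_aY_a$ is a symmetry of the covering $PC'\supset K(\varphi)$, with shadow $\varphi$. ∎

## 5. Proof of Theorem 2

**Lemma 10.** Let $\mathfrak g$ be a finite-dimensional Lie algebra over $C$, and let $\mathfrak h$ be a subalgebra of codimension $r\ge1$. There are an element $\xi\in\mathfrak g\setminus\mathfrak h$ and a subspace $\mathfrak s\subset\mathfrak h$ with
$$[\xi,\mathfrak s]\subset\mathfrak s,\qquad\dim\mathfrak h/\mathfrak s\le r+1 .$$
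Suppose moreover that $\mathfrak h$ contains no nonzero ideal of $\mathfrak g$, and that $\dim\mathfrak h/\mathfrak s\le r$ cannot be achieved. Then $\mathfrak g\cong\mathfrak{sl}_{r+1}$, with $\mathfrak h$ the stabilizer of a line.

*Proof.* Replace $\mathfrak g$ by a minimal subalgebra strictly containing $\mathfrak h$. If this changes $\mathfrak g$, it lowers $r$. Then factor out the largest ideal contained in $\mathfrak h$; a pair $(\xi,\mathfrak s)$ for the quotient lifts with the same codimension. So we may assume that $\mathfrak h$ is maximal and contains no nonzero ideal.

*Case 1: $\mathfrak g$ is not semisimple.* Let $\mathfrak m\ne0$ be an abelian ideal. Then $\mathfrak g=\mathfrak h+\mathfrak m$. The intersection $\mathfrak h\cap\mathfrak m$ is an ideal, hence zero, so $\dim\mathfrak m=r$. Take $0\ne\xi\in\mathfrak m$, and let $\mathfrak s$ be the kernel of $\operatorname{ad}\xi:\mathfrak h\to\mathfrak m$. Its codimension is at most $r$.

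If $\mathfrak g$ is semisimple, every maximal subalgebra is either reductive in $\mathfrak g$ or parabolic [Bo, Ch. VIII, §10].

*Case 2: $\mathfrak h$ is reductive in $\mathfrak g$.* Then $\mathfrak h$ has an $\mathfrak h$-stable complement $\mathfrak m$. The choice made in Case 1 again gives codimension at most $r$.

*Case 3: $\mathfrak h$ is the maximal parabolic subalgebra of a simple root $\alpha$.* Let $\mathfrak t$ be the Cartan subalgebra. Let $\Phi_0$ be the set of positive roots not involving $\alpha$, and let $\Psi$ be the set of the other positive roots. Then $|\Psi|=r$ and
$$\mathfrak h=\mathfrak t\oplus\bigoplus_{\beta>0}\mathfrak g_\beta\oplus\bigoplus_{\beta\in\Phi_0}\mathfrak g_{-\beta}.$$
Take $0\neq\xi\in\mathfrak g_{-\alpha}$ and
$$\mathfrak s=\ker\alpha\ \oplus\bigoplus_{\beta>0,\ \beta\ne\alpha}\mathfrak g_\beta\ \oplus\bigoplus_{\substack{\beta\in\Phi_0\\ \alpha+\beta\text{ not a root}}}\mathfrak g_{-\beta}.$$

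The element $\xi$ commutes with the first and third summands. It preserves the second: if $\beta\ne\alpha$ is positive and $\beta-\alpha$ is a root, then $\beta-\alpha$ is positive and different from $\alpha$. Moreover,
$$\dim\mathfrak h/\mathfrak s=2+\#\{\beta\in\Phi_0:\alpha+\beta\text{ is a root}\}\le2+|\Psi\setminus\{\alpha\}|=r+1 .$$

Suppose equality holds. The algebra $\mathfrak g$ is simple, since any other simple factor would lie in $\mathfrak h$. Its highest root $\theta$ lies in $\Psi$. If $\theta=\alpha$, then $\mathfrak g=\mathfrak{sl}_2$.

Otherwise $\theta-\alpha\in\Phi_0$, so $\theta-\alpha$ is a root and $\alpha$ has coefficient $1$ in $\theta$. Outside type $A$, exactly one simple root can be subtracted from $\theta$, and its coefficient in $\theta$ is $2$ [Bo, Ch. VI, Plates]. In type $A$, the simple roots that can be subtracted are the two end nodes. This gives the last assertion. ∎

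*Proof of Theorem 2.* Suppose $\nu(F)<\infty$. Then $F\cap S\ne0$. Choose a minimal nonzero $\sigma$-symmetry $F'\subset F\cap S$, of rank $r'\le r$.

First suppose that $Xc\ne0$ for some $X\in F'$ and $c\in C$. The subspace $F''=\{R\in F':Rc=0\}$ is a $\sigma$-symmetry, so it is zero by minimality. Normalize $X$ so that $Xc=1$. Then $[D,X]\in F''=0$, and $\nu(F)=0$.

Now suppose that $F'$ kills $C$. Let $P=P(F')$, which is a covering by Theorem 1. Let $\mathfrak g$ be the set of its symmetries with shadow in $P\otimes F'$. They kill $C$, so $\mathfrak g$ is a Lie algebra over $C$. Let $\mathfrak h$ be the subalgebra of those with zero shadow. By (P4) and Proposition 6(ii),
$$\dim\mathfrak h=d(F'),\qquad\dim\mathfrak g/\mathfrak h=r'.$$

For a subspace $\mathfrak s\subset\mathfrak h$, let $P^{\mathfrak s}$ be the subfield killed by $\mathfrak s$. It contains $K$ and is $D$-stable. A basis of $\mathfrak s$ consists of $P$-linearly independent derivations over $P^{\mathfrak s}$. Hence $P^{\mathfrak s}$ is a covering with
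$$\dim P^{\mathfrak s}\le\dim\mathfrak h/\mathfrak s .$$
If $[\xi,\mathfrak s]\subset\mathfrak s$, then $\xi$ preserves $P^{\mathfrak s}$, since $\eta\xi a=\xi\eta a+[\eta,\xi]a=0$ for $\eta\in\mathfrak s$ and $a\in P^{\mathfrak s}$.

With $\xi$ and $\mathfrak s$ from Lemma 10, $\xi$ is thus a nontrivial symmetry of $P^{\mathfrak s}$. So $\nu(F)\le r'+1\le r+1$. The three equivalent conditions follow from this and Theorem 1.

Next, $\mathfrak h$ contains no nonzero ideal $\mathfrak i$ of $\mathfrak g$. Otherwise all of $\mathfrak g$ would act on the covering $P^{\mathfrak i}$, whose dimension is less than $d(F')$. This contradicts Proposition 6(i).

If $\nu(F)=r+1$, then $F'=F$, and Lemma 10 gives $\mathfrak g\cong\mathfrak{sl}_{r+1}$. Therefore $d(F)=\dim\mathfrak h=r^2+r$. ∎

## 6. Proof of Theorem 3

In rank one, a nonzero shadow is a basis. So $\nu(KX)=d(KX)$ by Proposition 6, and $d\in\{0,1,2,\infty\}$ by Theorem 2.

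The element $uX$ is horizontal exactly when $Du=\lambda u$. This proves the criterion for $d=0$.

Let $Y$ be any derivation of a covering with shadow $uX$, where $u\ne0$ and $Du=\lambda u$. Define $\chi$ and $q$ by
$$Yu=u^2\chi,\qquad Yχ=u\big(q-\tfrac12\chi^2\big).$$
Then
$$[D,Y]u=D(u^2\chi)-Y(\lambda u)=u^2\,(D\chi+\lambda\chi-X\lambda). \tag{5}$$
When (5) vanishes, we also have
$$[D,Y]\chi=D\big(u(q-\tfrac12\chi^2)\big)-Y(X\lambda-\lambda\chi)=u\,(Dq+2\lambda q-X^2\lambda). \tag{6}$$

**Sufficiency.** Suppose $\chi\in K_0$ solves (E1). Adjoin an indeterminate $u$ with $Du=\lambda u$. By (5), $u(X+\chi u\partial_u)$ is a symmetry of $K(u)$, so $d\le1$.

Suppose $q\in K_0$ solves (E2). Adjoin indeterminates $u$ and $\chi$ as in the theorem. By (5) and (6), the field (2) is a symmetry of $K(u,\chi)$, so $d\le2$.

**Necessity.** For any symmetry $\xi$ with shadow $uX\ne0$, put $u_i=\xi^iu$. By (5) and (6), the elements
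$$\chi=\frac{u_1}{u^2},\qquad q=\frac{u_2}{u^3}-\frac32\,\frac{u_1^2}{u^4}$$
solve (E1) and (E2) in the covering. We choose $\xi$ so that the required elements lie in $K$.

If $d=0$, both lie in $K$. If $d$ is $1$ or $2$, the proof of Theorem 2 shows that $X$ kills $C$, and it provides the pair $\mathfrak h\subset\mathfrak g$. An element of $P(KX)$ killed by $\mathfrak h$ is algebraic over $K$, so it lies in $K$.

*The case $d=1$.* Here $\dim\mathfrak g=2$ and $\mathfrak h$ is not an ideal. So there are $\xi\notin\mathfrak h$ and $\eta$ spanning $\mathfrak h$ with $[\eta,\xi]=\xi$. Evaluating this relation on $K$ gives $\eta u=u$, and then $\eta u_i=(i+1)u_i$. Hence $\eta\chi=\eta q=0$, so $\chi,q\in K$.

*The case $d=2$.* Here $\mathfrak g\cong\mathfrak{sl}_2$ and $\mathfrak h$ is a Borel subalgebra. Choose $\xi\notin\mathfrak h$ and a basis $\eta,\zeta$ of $\mathfrak h$ with $[\eta,\xi]=\xi$ and $[\zeta,\xi]=\eta$. As before, $\eta q=0$. The second relation gives successively
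$$\zeta u=0,\qquad\zeta u_1=u,\qquad\zeta u_2=3u_1 .$$
Hence $\zeta q=0$, so $q\in K$.

Finally, (E1) and (E2) are linear equations with coefficients in $K_0$. The normalized trace turns a solution in $K$ into a solution in $K_0$. ∎

## 7. Proof of Theorem 4

**Lemma 11.** Let $C_0$ be an algebraically closed field of constants, and put $E_0=\overline{C_0(t)}$. Let $z'=A(t)z$ be a linear system over $C_0(t)$ with Galois group $SL_{m+1}$, where $m\geq1$ and $A$ has size $m+1$.

Let $L\supset E_0$ be a differential field. Suppose that $x\in L^m$ gives the affine coordinates of a solution of the projectivized system. If an $E_0$-derivation $Y$ of $L$ commutes with $D$ and $Yx\neq0$, then $\operatorname{trdeg}(L/E_0)\ge2m+1$.

*Proof.* Let $E=E_0(U)$ be the Picard–Vessiot field, with fundamental matrix $U$. The group $SL_{m+1}$ is connected, so it is also the Galois group over $E_0$. Thus the class of $U$ is a generic point of $PGL_{m+1}$ over $E_0$.

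Extend $Y$ by zero on $E$ to $\Omega=\operatorname{Frac}(L\otimes_{E_0}E)$, and let $C'$ be the constants of $\Omega$. The point $p=U^{-1}[1:x]$ has constant affine coordinates. So $\gamma=(p,Yp,Y^2p)$ is the 2-jet of a regular parametrized curve in $\mathbb P^m$, defined over $C'$. We have
$$(x,Yx,Y^2x)=U\cdot\gamma .$$
By (P3), the class of $U$ remains generic over $E_0C'$. The transcendence degree of $U\cdot\gamma$ over $E_0C'$ is therefore the dimension of the orbit of $\gamma$.

The group $PGL_{m+1}$ is transitive on the $2m$-dimensional space of nonzero tangent vectors. The projective maps $x\mapsto x/(1-\ell(x))$, with $\ell$ linear, fix a tangent vector $b$ at $0$ and change the acceleration by $2\ell(b)b$. So the orbit has dimension at least $2m+1$. ∎

### (a) Equations with $\nu=n+1$

Every linear algebraic group over $\mathbb C$ is a differential Galois group over $\mathbb C(t)$ [TT]. Using the standard representation and the cyclic vector theorem, choose a scalar linear equation of order $n+1$, in an unknown $y$, with group $SL_{n+1}$.

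Then $v=y'/y$ satisfies a scalar Riccati equation of order $n$. The functions $x_i=y^{(i)}/y$, for $1\le i\le n$, are related to $v,\dots,v^{(n-1)}$ by an invertible polynomial change of variables. Lemma 11 gives $\nu\ge n+1$.

In the covering $\operatorname{Frac}(K\otimes_{E_0}E)$, the affine coordinates $p_1,\dots,p_n$ of $U^{-1}[1:x]$ are first integrals, and they form a transcendence basis over $E$. The derivations $\partial/\partial p_i$ are symmetries with independent shadows. So $S=T$, and $\nu=n+1$ by Theorem 2.

A $\lambda$-symmetry over $K$ would lie in $S$, and would give $\nu\le2$ by Theorems 1 and 2. So there is none when $n\ge2$.

### (b) Equations with a λ-symmetry and $\nu=\infty$

Put $f(t,v)=v^2/t+v^3/(t-1)$, and consider
$$x_i'=f(t,x_i)+x_{i+1}\quad(1\le i<n),\qquad x_n'=f(t,x_n). \tag{7}$$
By a triangular change of variables, this is a scalar equation of order $n$ for $v=x_1$.

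The field $X=\partial_1$ satisfies $[X,D]=\lambda X$ with $\lambda=f_v(t,x_1)$. Since $X(D^jv)=(D+\lambda)^j1$, it is the $\lambda$-prolongation of $\partial_v$. Also $X^2\lambda=6/(t-1)$.

We show by induction on $n$ that, for every $\kappa\in\mathbb C$, the equation
$$Dq+2\lambda q=\frac{\kappa}{t-1} \tag{8}$$
has no nonzero rational solution.

Let $n=1$. Expand $q=\sum_{j\ge m}q_j(t)v^j$, with $q_j\in\mathbb C(t)$ and $q_m\ne0$. Then
$$q_j'+\frac{j+3}{t}\,q_{j-1}+\frac{j+4}{t-1}\,q_{j-2}=\frac{\kappa\,\delta_{j0}}{t-1}.$$
The derivative of a rational function has no residues. We use this three times.

* The equation for $j=m$ shows that $q_m$ is constant.
* For $j=m+1$, the residue at $t=0$ forces $m=-4$. That equation then shows that $q_{-3}$ is constant.
* For $j=-2$, the residue at $t=1$ gives $q_{-4}=0$, a contradiction.

Now let $n\ge2$. Write $q=x_n^m\tilde q$, where $\tilde q$ has neither a zero nor a pole along $x_n=0$. Then
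$$D\tilde q+2\lambda\tilde q+m\,\frac{f(t,x_n)}{x_n}\,\tilde q=\frac{\kappa\,x_n^{-m}}{t-1}.$$
The left side is regular along the invariant hyperplane $x_n=0$, so the right side is too. Restricting to this hyperplane gives a nonzero solution of (8) for $n-1$, with constant $\kappa$ or $0$. This completes the induction.

So (E2) has no rational solution, and $d(KX)=\infty$ by Theorem 3, for every $n$.

Suppose that (7) has a nontrivial symmetry $Y$ in a covering $L$. Let $i$ be the largest index with $Yx_i\ne0$. Then $L$ is also a covering of the subsystem for $x_i,\dots,x_n$, which again has the form (7). For this subsystem, the shadow of $Y$ is a nonzero multiple of $\partial_i$. We have just shown that this is impossible. Hence $\nu=\infty$.

### (c) The example of Catalano Ferraioli

For (1) we have $X\lambda=v-t/v$ and $X^2\lambda=\lambda$. So $q=1/2$ solves (E2). Explicitly, the covering
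$$w'=v+\frac tv,\qquad\chi'=v-\frac tv-\Big(v+\frac tv\Big)\chi$$
has the symmetry
$$e^w\Big(v\partial_v+(v'+v^2+t)\partial_{v'}+\chi\partial_w+\frac{1-\chi^2}{2}\,\partial_\chi\Big).$$

For the lower bound we use the first integral $c=(v'+t)/v-v$ found in [CF]. It satisfies $Dc=Xc=0$. The function $x=-v-c/2$ satisfies $Dx=t+c^2/4-x^2$. This is the projectivization of the shifted Airy equation $z''=(t+c^2/4)z$, whose Galois group over $C_0(t)$, with $C_0=\overline{\mathbb C(c)}$, is $SL_2$ [PS].

A symmetry with shadow $uX\ne0$ kills $\overline{C_0(t)}$ but not $x$. Lemma 11 with $m=1$ shows that its covering has dimension at least $2$. Hence $d=2$. By Theorem 3 and the trace argument, (E1) has no algebraic solution.

### (d) Unboundedness of $d(T)$

For $m\geq 0$, consider
$$x'=0,\qquad y'=\sum_{j=0}^m\frac{x^j}{t-j}.$$

Take indeterminates $\ell_0,\dots,\ell_m$ with $D\ell_j=1/(t-j)$, and put $y=\sum x^j\ell_j$. Then $\overline{\mathbb C(t,x,\ell_0,\dots,\ell_m)}$ is a covering of dimension $m$. Its symmetries $\partial/\partial x$ and $\partial/\partial\ell_0$ have independent shadows. So $d(T)\le m$.

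Conversely, let $Y$ be a symmetry of a covering $L$ with $Yx\ne0$. Since $Yx$ is a $D$-constant, we may assume that $Yx=1$. Then
$$D(Y^ky)=\sum_{j=0}^m\frac{\partial_x^k(x^j)}{t-j},\qquad0\le k\le m .$$
This system is triangular and invertible, with $D$-constant coefficients. So $L$ contains a primitive of each $1/(t-j)$.

Let $C_L$ be the constants of $L$. By Ostrowski's theorem, these $m+1$ primitives are algebraically independent over $C_L(t)$ unless a nontrivial $C_L$-linear combination of them lies in $C_L(t)$. Residues exclude this. Hence $\dim L\ge m$, and $d(T)=m$. ∎
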